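\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\rbra}[1]{\left( #1 \right)}
\newcommand{\cbra}[1]{\left\{ #1 \right\}}
\newcommand{\sbra}[1]{\left[ #1 \right]}

\begin{document}

\begin{center}
{\Large \bf The Cameron--Martin space of the $\sigma$-finite measure
unifying Brownian penalisations}

\bigskip
{\small Claude. Autonomous unpublished manuscript}
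\end{center}

\begin{abstract}
We determine all translations under which the $\sigma$-finite measure of
Najnudel, Roynette and Yor is quasi-invariant. Translation by a continuous
path $h$ gives an equivalent measure if $h$ belongs to the classical
Cameron--Martin space and $\int_1^\infty |h_t|t^{-3/2}\d t<\infty$, and a
singular measure in every other case. The density has the classical form.
In particular, a conjecture of Yano
({\em J. Funct. Anal.}, {\bf 258}, 3492--3516, 2010) is true, although the
class he proposed is not the largest one. We also prove the integration by
parts formula left open there, and we determine the admissible translations
for the planar analogue of the measure.
\end{abstract}

\section{Introduction}

Write $\Omega$ for the space of continuous real paths on $[0,\infty)$,
$X=(X_t)$ for the coordinate process, $(\cF_t)_{0\le t\le\infty}$ for its
natural filtration, and $W$ for the Wiener measure. Our object is the
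$\sigma$-finite measure
\begin{align}
\sW=\int_0^\infty\frac{\d u}{\sqrt{2\pi u}}\,\Pi^{(u)}\bullet R
\label{eq: sW}
\end{align}
of Najnudel, Roynette and Yor (\cite{NRY1} and \cite{NRY2}). Under
$\Pi^{(u)}\bullet R$, the path is a Brownian bridge from $0$ to $0$ of length
$u$, followed by an independent 3-dimensional Bessel process from $0$ with an
independent fair sign. The limit laws of many Brownian penalisations are
obtained by putting a density on this single measure.

Let $H$ be the classical Cameron--Martin space, consisting of the paths
$h_t=\int_0^t f(s)\d s$ with $f\in L^2(\d s)$. We write $\|f\|$ for the norm of
$L^2(\d s)$, and $T_h^*\mu$ for the image of a measure $\mu$ under
$X\mapsto X+h$. Yano \cite[Thm.1.1]{Y2} proved a Cameron--Martin formula for
$T_h^*\sW$ when $f\in L^2(\d s)\cap L^1(\d s)$, a condition which forces $h$ to
be bounded. He conjectured that the formula holds for
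$f\in L^2(\d s)\cap L^1(\frac{\d s}{1+\sqrt s})$, the class for which he had
constructed the Wiener integral in \cite{Y1}, and he left open what happens
for other $h$. We know of no later improvement of his theorem.

We answer the question for every $h\in\Omega$. Set
\begin{align}
\cH=\cbra{h\in H:\int_1^\infty\frac{|h_t|}{t^{3/2}}\,\d t<\infty}.
\label{eq: cH}
\end{align}

\begin{Thm}\label{thm: main}
Let $h\in\Omega$.

{\rm (i)} Suppose that $h\in\cH$, and let $f=h'$. Then $\int_0^t f(s)\d X_s$
converges as $t\to\infty$, locally in $\sW$-measure, to a finite limit
$I(f;X)$. Every non-negative $\cF_\infty$-measurable functional $F$ satisfies
\begin{align}
\sW[F(X+h)]=\sW[F(X)\cE(f;X)],
\label{eq: main}
\end{align}
where $\cE(f;X)=\exp\rbra{I(f;X)-\frac12\|f\|^2}$. In particular, $T_h^*\sW$
and $\sW$ are equivalent.

{\rm (ii)} Suppose that $h\notin\cH$. Then $T_h^*\sW$ and $\sW$ are mutually
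singular.
\end{Thm}

The proof is given in Section \ref{sec: proof}. The following remarks discuss
the theorem and state two further results.

\medskip
$\mathbf{1^\circ).}$ {\bf The size of $\cH$.}
By Fubini's theorem,
\begin{align}
\int_1^\infty\frac{|h_t|}{t^{3/2}}\,\d t
\le 2\int_0^\infty\frac{|f(s)|}{\sqrt{1\vee s}}\,\d s ,
\label{eq: incl}
\end{align}
with equality if $f\ge0$. Our Wiener integral extends that of \cite{Y1} (see
Remark \ref{rem: consistent}), so the conjecture follows.

\begin{Cor}
Formula \eqref{eq: main} holds for all
$f\in L^2(\d s)\cap L^1(\frac{\d s}{1+\sqrt s})$.
\end{Cor}

Here are three examples. In the first and the third, the formula is meant for
$t\ge\e$, and $h$ is linear on $[0,\e]$ with $h_0=0$.
\begin{itemize}
\item[(a)] The path $h_t=\sqrt t(\log t)^{-\alpha}$ is in $H$ exactly when
$\alpha>1/2$, and in $\cH$ exactly when $\alpha>1$.
\item[(b)] For $f(s)=\cos s/(\sqrt{1+s}\,\log(\e+s))$, the path $h$ is bounded
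and belongs to $\cH$, but $f\notin L^1(\frac{\d s}{1+\sqrt s})$. Thus $\cH$ is
strictly larger than the conjectured class.
\item[(c)] The path $h_t=\sqrt t\,\sin(\log t)/\log t$ is in
$H\setminus\cH$. By Proposition \ref{prop: Wint}, the limit $I(f;X)$ still
exists. Both sides of \eqref{eq: main} then make sense, but they define
mutually singular measures.
\end{itemize}

$\mathbf{2^\circ).}$ {\bf Sketch of the proof.}
The proof in \cite{Y2} truncates $h$ and uses the last exit time from $0$. We
localize by the infimum of the path instead. On $\{\inf X>-a\}$, the measure
$\sW$ is a finite multiple of the law of a shifted Bessel process, and it has
an explicit density with respect to $W$ on each $\cF_t$. There are three steps.
\begin{itemize}
\item[] Step 1. For $h\in H$, an integral test decides whether the Bessel
process minus $h$ is bounded from below.
\item[] Step 2. For $h\in\cH$, Fatou's lemma applied to the densities on
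$\cF_t$ gives ``$\ge$'' in \eqref{eq: main}. The same inequality for $-h$
gives ``$\le$'', so no uniform integrability has to be checked.
\item[] Step 3. For $h\notin\cH$, we separate the two measures.
\end{itemize}
As in \cite{Y2}, Wiener integrals are controlled by an inequality of
Funaki, Hariya and Yor \cite{FHY}, recalled in Theorem \ref{thm: FHY}.

\medskip
$\mathbf{3^\circ).}$ {\bf Comparison with the Brownian case.}
For $W$, the same dichotomy holds with $H$ in place of $\cH$; this goes back to
Cameron and Martin \cite{CM}. The extra condition in \eqref{eq: cH} is exactly
what keeps both $X+h$ and $X-h$ transient under $\sW$. The integral is a
classical one. It appears in the test of Dvoretzky and Erd\H{o}s \cite{DE} for
the rate of escape of Brownian motion in space, where $h_t/\sqrt t$ is assumed
monotone, and in the work of Uchiyama \cite{U}, Novikov \cite{No} and
G\"artner \cite{Ga} on moving boundaries. We need the test in both directions
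for an arbitrary element of $H$, with no monotonicity or convexity. It comes
from the two-sided bound of Proposition \ref{prop: two-sided}. The lower bound
there combines a change of measure with Jensen's inequality, as in
Aurzada--Kramm \cite{AK}.

\medskip
$\mathbf{4^\circ).}$ {\bf Integration by parts.}
An integration by parts formula for $\sW$ is proposed in \cite[Section 1]{Y2},
where the problem of finding a class of functionals for which it holds is left
open. We say that a real measurable functional $F$ has the {\em derivative}
$\partial_hF$ if $\partial_hF$ is a measurable functional and, for
$\sW$-a.e.\ $X$,
\[
F(X+\eps h)-F(X)=\int_0^\eps\partial_hF(X+\eta h)\,\d\eta
\quad\text{for all }\eps\in\bR .
\]
The formula turns out to hold whenever its two sides converge absolutely.

\begin{Thm}\label{thm: ibp}
Let $h\in\cH$ and $f=h'$, and let $F$ have the derivative $\partial_hF$. If
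$\partial_hF(X)$ and $F(X)I(f;X)$ belong to $L^1(\sW)$, then
\begin{align}
\sW[\partial_hF(X)]=\sW[F(X)I(f;X)].
\label{eq: ibp}
\end{align}
These assumptions are satisfied, for every $h\in\cH$, by
\begin{align}
F(X)=\Phi(X_{t_1},\dots,X_{t_n})\exp\rbra{-\int_0^\infty v(X_t)\d t},
\label{eq: class}
\end{align}
where $\Phi\in C^1_b(\bR^n)$ and $v\in C^1_c(\bR)$, $v\ge0$, $v\not\equiv0$.
\end{Thm}

$\mathbf{5^\circ).}$ {\bf The planar case.}
In \cite[Section 2.1]{NRY2}, an analogous measure $\sW^{(2)}$ is constructed
from planar Brownian motion; its definition is recalled in Section
\ref{sec: plane}. Its admissible translations are given by a different test.
Let $H^{(2)}=H\times H$ and
\[
\cH^{(2)}=\cbra{h\in H^{(2)}:
\int_2^\infty\frac{\log(1+|h_t|)}{t(\log t)^2}\,\d t<\infty}.
\]

\begin{Thm}\label{thm: plane}
Theorem \ref{thm: main} holds for continuous paths $h:[0,\infty)\to\bR^2$, with
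$\sW$, $\cH$ and $f(s)\d X_s$ replaced by $\sW^{(2)}$, $\cH^{(2)}$ and
$f(s)\cdot\d X_s$.
\end{Thm}

Thus, in the plane, a translation which grows like any positive power of $t$
is singular, whereas growth like $\exp((\log t)^\beta)$ with $0<\beta<1$ is
allowed.

\medskip
Section \ref{sec: penal} collects the properties of $\sW$ that we use, and
Section \ref{sec: Wint} constructs $I(f;X)$. Theorems \ref{thm: main},
\ref{thm: ibp} and \ref{thm: plane} are proved in Sections \ref{sec: proof},
\ref{sec: ibp} and \ref{sec: plane}, respectively.

\section{Brownian penalisations}\label{sec: penal}

\subsection{Notations}

We write $W_x$ and $\sW_x$ for the images of $W$ and $\sW$ under
$X\mapsto x+X$, and $p_t(x)=(2\pi t)^{-1/2}\e^{-x^2/2t}$. The letters $c$ and
$C$ denote positive constants which may change from line to line.

Let $\sW^\pm$ be the restriction of $\sW$ to $\{X_t\to\pm\infty\}$. By
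\eqref{eq: sW}, we have $\sW=\sW^++\sW^-$, and the reflection $X\mapsto-X$
exchanges the two parts.

For $a>0$, let $Q_a$ be the law of $(|x+B_t|-a:t\ge0)$, where $B$ is a Brownian
motion in $\bR^3$ from $0$ and $|x|=a$. Thus $a+X$ is, under $Q_a$, a
3-dimensional Bessel process from $a$. Let $\check Q_a$ be the reflection of
$Q_a$. We use three standard facts (see \cite{RevuzYor}). First, $X_t/\sqrt t$
converges in law to $|B_1|$ under $Q_a$. Second, the tail $\sigma$-field
$\bigcap_t\sigma(X_s:s\ge t)$ is $Q_a$-trivial, by time inversion of $B$ and
Blumenthal's law. Third, since the Bessel process is stochastically increasing
in its starting point,
\begin{align}
Q_a\sbra{(a+X_t)^{-2}}\le E\sbra{|B_t|^{-2}}=1/t .
\label{eq: inverse}
\end{align}

If $h\in H$ and $f=h'$, then $h^+=h\vee0$ and $h^-=(-h)\vee0$ belong to $H$.
The Schwarz inequality gives
\begin{align}
|h_{t+s}-h_t|\le\|f1_{[t,\infty)}\|\sqrt s,
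\quad\text{and hence}\quad h_t=o(\sqrt t)\ \text{ as }t\to\infty.
\label{eq: growth}
\end{align}

\subsection{Feynman--Kac penalisations and the Markov property}

The next two theorems are known. See \cite{RY} and \cite[Chapter 1]{NRY2}, or
the summary in \cite[Section 2]{Y2}.

\begin{Thm}\label{thm: known}
{\rm (i)} For $t<\infty$, the measures $\sW$ and $W$ have the same null sets in
$\cF_t$.

{\rm (ii)} If $Z\ge0$ is $\cF_t$-measurable and $F\ge0$ is
$\cF_\infty$-measurable, then
$\sW[Z\,F(X_{t+\cdot})]=W[Z\,\sW_{X_t}[F]]$.

{\rm (iii)} $\sW_x(X_t\ne0\text{ for all }t>0)=|x|$ for $x\in\bR$.
\end{Thm}

For a measure $V$ on $\bR$, put
$\cK_t(V;X)=\exp(-\int L_t^x(X)V(\d x))$, where $L_t^x$ denotes local time, and
$\cK(V;X)=\cK_\infty(V;X)$. The following facts are needed only in Section
\ref{sec: ibp}.

\begin{Thm}\label{thm: FK}
Suppose that $0<\int(1+|x|)V(\d x)<\infty$. Then
\[
\varphi_V(x)=\lim_{t\to\infty}\sqrt{\pi t/2}\;W_x[\cK_t(V;X)]
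\]
is positive and continuous, and $\varphi_V(x)\sim|x|$ as $|x|\to\infty$. For
$\cF_t$-measurable $Z\ge0$,
\begin{align}
\sW_x[Z\,\cK(V;X)]=W_x[Z\,\varphi_V(X_t)\cK_t(V;X)].
\label{eq: FK}
\end{align}
Under the probabilities $W_x^{(V)}=\varphi_V(x)^{-1}\cK(V;X)\sW_x$, the process
$X$ is a transient diffusion with scale function
$\gamma_V(x)=\int_0^x\varphi_V(y)^{-2}\d y$.
\end{Thm}

\subsection{Paths bounded from below}

For $a>0$, set
\[
A_{a,t}=\{X_s>-a\text{ for all }s\le t\},\qquad A_a=\bigcap_{t>0}A_{a,t}.
\]

\begin{Lem}\label{lem: Qa}
The restriction of $\sW$ to $A_a$ is $aQ_a$. For $\cF_t$-measurable $Z\ge0$,
\begin{align}
aQ_a[Z]=W[Z\,(a+X_t);A_{a,t}].
\label{eq: Qa}
\end{align}
As $a\uparrow\infty$, we have $aQ_a\uparrow\sW^+$ and
$a\check Q_a\uparrow\sW^-$.
\end{Lem}

\begin{proof}
Formula \eqref{eq: Qa} is the usual description of the Bessel process as a Doob
transform of killed Brownian motion. By (ii) and (iii) of Theorem
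\ref{thm: known}, its right-hand side also equals $\sW[Z;A_a]$. So the two
finite measures agree on every $\cF_t$, hence on $\cF_\infty$. The sets $A_a$
increase to $\{\inf X>-\infty\}$, which is $\{X_t\to+\infty\}$ up to a
$\sW$-null set.
\end{proof}

\section{Wiener integrals}\label{sec: Wint}

Let $h\in H$ and $f=h'$. For $t<\infty$, fix an $\cF_t$-measurable version
$I_t(f;X)$ of $\int_0^tf(s)\d X_s$ under $W$. By Theorem \ref{thm: known} (i),
it is determined $\sW$-a.e. Put
$\cE_t(f;X)=\exp(I_t(f;X)-\frac12\int_0^tf(s)^2\d s)$. The classical
Cameron--Martin formula reads
\begin{align}
W[Z(X+h)]=W[Z(X)\cE_t(f;X)]
\quad\text{for $\cF_t$-measurable }Z\ge0 .
\label{eq: CM}
\end{align}

\subsection{Wiener integral for the Bessel process}

The Bessel equation gives $Q_a[X_t]=\int_0^t\phi_a(s)\d s$, where
\[
\phi_a(t)=Q_a\sbra{\frac1{a+X_t}}=\frac1a\int_{-a}^ap_t(x)\d x
\le\frac1a\wedge\frac1{\sqrt t}.
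\]
Differentiating, we find
$-\phi_a'(t)=(2\pi t^3)^{-1/2}\e^{-a^2/2t}=:\kappa_a(t)$. Therefore
\begin{align}
\int_0^tf(s)\phi_a(s)\d s
=h_t\phi_a(t)+\int_0^th_s\kappa_a(s)\d s
=\int_0^th_s\kappa_a(s)\d s+o(1)
\label{eq: mean}
\end{align}
as $t\to\infty$, by \eqref{eq: growth}. When $h\ge0$ or $h\in\cH$, we write
\[
m_a(h)=\int_0^\infty h_s\kappa_a(s)\d s .
\]
Note that $m_a(|h|)<\infty$ if and only if $h\in\cH$. The centered Wiener
integral is
\[
J^a_t(f)=I_t(f;X)-\int_0^tf(s)\phi_a(s)\d s .
\]

\begin{Thm}[{\cite[Prop.4.1]{FHY}}]\label{thm: FHY}
For $f\in L^2(\d s)$ and a convex function $\psi\ge0$ on $\bR$, one has
$Q_a[\psi(J^a_t(f))]\le W[\psi(I_t(f;X))]$.
\end{Thm}

We need only two special cases: for $s\le t$ and $\lambda\in\bR$,
\begin{align}
Q_a\sbra{(J^a_t(f)-J^a_s(f))^2}\le\int_s^tf(u)^2\d u,
\qquad
Q_a\sbra{\e^{\lambda J^a_t(f)}}\le\exp\rbra{\frac{\lambda^2}2\int_0^tf(u)^2\d u}.
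\label{eq: FHY}
\end{align}

\subsection{Wiener integral under $\sW$}

Convergence {\em locally in $\sW$-measure} means convergence in measure on
every set of finite $\sW$-measure. By Lemma \ref{lem: Qa}, it is the same as
convergence in probability under every $Q_a$ and every $\check Q_a$.

\begin{Prop}\label{prop: Wint}
Let $h\in H$ and $f=h'$. As $t\to\infty$, the functional $I_t(f;X)$ has a finite
limit $I(f;X)$ locally in $\sW$-measure if and only if
$\int_1^th_ss^{-3/2}\d s$ has a finite limit. In this case, $I(f;X)$ has an
everywhere finite version such that, for each $\eps\in\bR$,
\begin{align}
I(f;X+\eps h)=I(f;X)+\eps\|f\|^2
\quad\text{and}\quad I(f;-X)=-I(f;X)\qquad\sW\text{-a.e.}
\label{eq: shift}
\end{align}
\end{Prop}

\begin{proof}
The identities
\begin{align}
I_t(f;X+\eps h)=I_t(f;X)+\eps\int_0^tf(s)^2\d s,\qquad I_t(f;-X)=-I_t(f;X)
\label{eq: shift t}
\end{align}
hold outside a $W$-null set of $\cF_t$, hence $\sW$-a.e. By the second one, it
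is enough to study convergence under the measures $Q_a$. By \eqref{eq: FHY},
$J^a_t(f)$ converges in $L^2(Q_a)$. So, by \eqref{eq: mean}, $I_t(f;X)$
converges in $Q_a$-probability if and only if $\int_0^th_s\kappa_a(s)\d s$
converges. Since $\kappa_a(s)=(2\pi s^3)^{-1/2}+O(s^{-5/2})$ and
$h_s=O(\sqrt s)$, this is the stated condition.

Now choose $t_n\to\infty$ along which the convergence holds $\sW$-a.e. Define
$I(f;X)$ as $\lim_nI_{t_n}(f;X)$ where this limit exists in $\bR$, and as $0$
elsewhere. Then \eqref{eq: shift} follows from \eqref{eq: shift t}.
\end{proof}

The proposition applies to every $h\in\cH$. We always use this version, and we
take $I(\eps f;X)=\eps I(f;X)$.

\begin{Rem}\label{rem: consistent}
Let $f\in L^2(\d s)\cap L^1(\frac{\d s}{1+\sqrt s})$. By \eqref{eq: incl},
$I(f;X)$ exists. By \eqref{eq: FHY} and Fatou's lemma,
$Q_a[|I(f;X)|]\le\|f\|+\int_0^\infty|f(s)|\phi_a(s)\d s$. Consequently, if step
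functions $f_n$ tend to $f$ in both $L^2(\d s)$ and
$L^1(\frac{\d s}{1+\sqrt s})$, then $\int_0^\infty f_n\d X\to I(f;X)$ locally in
$\sW$-measure. So $I(f;X)$ is the Wiener integral of \cite{Y1} and \cite{Y2}.
\end{Rem}

\section{Cameron--Martin formula}\label{sec: proof}

\subsection{The first step}

\begin{Prop}\label{prop: two-sided}
Let $h\in H$ be non-negative, $f=h'$ and $a>0$. Then, with $\e^{-\infty}=0$,
\[
\exp\rbra{-m_a(h)-\tfrac12\|f\|^2}\le Q_a(X-h\in A_a)\le\exp\rbra{-m_a(h)}.
\]
\end{Prop}

\begin{proof}
Since $h\ge0$, the condition $X-h\in A_{a,t}$ implies $X\in A_{a,t}$. We use
\eqref{eq: Qa}, then \eqref{eq: CM} for $-h$, and then \eqref{eq: Qa} again:
\begin{align}
Q_a(X-h\in A_{a,t})
&=a^{-1}W[a+X_t;\,X-h\in A_{a,t}]\notag\\
&=a^{-1}W[(a+X_t+h_t)\cE_t(-f;X);\,A_{a,t}]\notag\\
&=Q_a\sbra{\rbra{1+\frac{h_t}{a+X_t}}\cE_t(-f;X)}.
\label{eq: barrier}
\end{align}
Put $\mu_t=Q_a[I_t(f;X)]=\int_0^tf(s)\phi_a(s)\d s$. By Jensen's inequality,
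\eqref{eq: barrier} is at least $\exp(-\mu_t-\frac12\|f\|^2)$. On the other
hand, \eqref{eq: FHY} with $\lambda=-1$ and $\lambda=-2$ gives
\[
Q_a[\cE_t(-f;X)]\le\e^{-\mu_t},\qquad
Q_a[\cE_t(-f;X)^2]\le\e^{-2\mu_t+\|f\|^2}.
\]
By the Schwarz inequality and \eqref{eq: inverse}, \eqref{eq: barrier} is
therefore at most
\[
\e^{-\mu_t}\rbra{1+\frac{h_t}{\sqrt t}\,\e^{\|f\|^2/2}}.
\]
Let $t\to\infty$. Then $\mu_t\to m_a(h)\in[0,\infty]$ by \eqref{eq: mean}, and
$h_t/\sqrt t\to0$ by \eqref{eq: growth}.
\end{proof}

\begin{Cor}\label{cor: test}
Let $h\in H$. If $\int_1^\infty h_t^+t^{-3/2}\d t<\infty$, then
$\inf(X-h)>-\infty$ holds $\sW^+$-a.e. Otherwise, $\inf(X-h)=-\infty$ holds
$\sW^+$-a.e.
\end{Cor}

\begin{proof}
Suppose that the integral is finite. Proposition \ref{prop: two-sided}, applied
to $h^+$, shows that the tail event $\{\inf(X-h)>-\infty\}$ has positive
$Q_a$-probability, hence probability one. Now let $a\uparrow\infty$ and use
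Lemma \ref{lem: Qa}.

Suppose that the integral is infinite. The same proposition gives
\[
\sW(X\in A_a,\ X-h\in A_a)=aQ_a(X-h^+\in A_a)=0 .
\]
Letting $a\uparrow\infty$, we obtain $\sW^+(\inf(X-h)>-\infty)=0$.
\end{proof}

\subsection{The second step}

\begin{Prop}\label{prop: plus}
Let $h\in\cH$ and $f=h'$. Then \eqref{eq: main} holds with $\sW$ replaced by
either of $\sW^+$ and $\sW^-$.
\end{Prop}

\begin{proof}
Let $Z\ge0$ be bounded and $\cF_s$-measurable, and let $t\ge s$. By
\eqref{eq: Qa} and \eqref{eq: CM},
\begin{align*}
aQ_a[Z(X+h)]
&=W[Z(X)(a+X_t-h_t)\cE_t(f;X);\,X-h\in A_{a,t}]\\
&\ge aQ_a\sbra{Z(X)\rbra{1-\frac{h_t}{a+X_t}}\cE_t(f;X);\,X-h\in A_{a,t}};
\end{align*}
in the last line we discarded the paths outside $A_{a,t}$. The last integrand
is non-negative. As $t\to\infty$, we have $h_t/(a+X_t)\to0$ in
$Q_a$-probability by \eqref{eq: inverse} and \eqref{eq: growth}, and
$\cE_t(f;X)\to\cE(f;X)$ in $Q_a$-probability by Proposition \ref{prop: Wint}.
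Fatou's lemma and Lemma \ref{lem: Qa} yield
\[
\sW[Z(X+h);\,X\in A_a]\ge\sW[Z(X)\cE(f;X);\,X\in A_a,\ X-h\in A_a].
\]
Taking $Z=1$, we see that both sides define finite measures. An inequality
between finite measures extends from the algebra $\bigcup_s\cF_s$ to
$\cF_\infty$ by the monotone class theorem. Hence $Z$ may be replaced by any
$\cF_\infty$-measurable $F\ge0$. Letting $a\uparrow\infty$ and using Corollary
\ref{cor: test}, we get
\begin{align}
\sW^+[F(X+h)]\ge\sW^+[F(X)\cE(f;X)].
\label{eq: ge}
\end{align}

We now apply \eqref{eq: ge} to $-h\in\cH$ and to $G(X)=F(X+h)/\cE(-f;X)$. By
\eqref{eq: shift}, we have $\cE(-f;X-h)=1/\cE(f;X)$ a.e., so that
\begin{align}
\begin{split}
\sW^+[F(X)\cE(f;X)]&=\sW^+[G(X-h)]\\
&\ge\sW^+[G(X)\cE(-f;X)]=\sW^+[F(X+h)].
\end{split}
\label{eq: le}
\end{align}
This proves the claim for $\sW^+$. The claim for $\sW^-$ and $h$ is the
reflection of the claim for $\sW^+$ and $-h$, because $\cE(-f;-X)=\cE(f;X)$ a.e.
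\end{proof}

\subsection{The third step}

We use two elementary criteria for singularity.
\begin{itemize}
\item[(S1)] If $Y_n\to0$ in $\mu$-probability and $Y_n\to1$ in
$\nu$-probability, then $\mu\perp\nu$. Indeed, both convergences are almost
sure along a subsequence.
\item[(S2)] If $\mu_n\uparrow\mu$, $\nu_n\uparrow\nu$ and $\mu_n\perp\nu_n$ for
all $n$, then $\mu\perp\nu$. Indeed, if $\mu_n(E_n)=\nu_n(E_n^c)=0$, then
$E=\limsup_nE_n$ satisfies $\mu(E)=\nu(E^c)=0$.
\end{itemize}

\begin{Lem}\label{lem: same}
If $h\in\Omega\setminus\cH$, then $T_h^*\sW^+\perp\sW^+$.
\end{Lem}

\begin{proof}
First let $h\in H$. If $\int_1^\infty h^+_tt^{-3/2}\d t=\infty$, then the event
$\{\inf(X-h)>-\infty\}$ is $\sW^+$-null by Corollary \ref{cor: test}, while it
carries $T_h^*\sW^+$. Otherwise $\int_1^\infty h^-_tt^{-3/2}\d t=\infty$. Then
$T_{-h}^*\sW^+\perp\sW^+$ by the case just treated, and we translate both
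measures by $h$.

Now let $h\notin H$. The case $h_0\ne0$ is trivial, so assume $h_0=0$. The
linear form $g\mapsto\int g\,\d h$ on compactly supported step functions is
unbounded for the $L^2$-norm; otherwise the Riesz theorem would give $h\in H$.
Choose step functions $g_n$ with $\|g_n\|\to0$ and $\int g_n\d h=1$, and put
\[
Y_n(X)=\int_0^\infty g_n(s)\d X_s-\int_0^\infty g_n(s)\phi_a(s)\d s .
\]
By \eqref{eq: FHY}, $Y_n\to0$ in $L^2(Q_a)$. Since $Y_n(X+h)=Y_n(X)+1$, (S1)
gives $T_h^*Q_a\perp Q_a$. We conclude by (S2) and Lemma \ref{lem: Qa}.
\end{proof}

A large translation can change the direction in which the path escapes, so we
must also compare $T_h^*\sW^+$ with $\sW^-$.

\begin{Lem}\label{lem: cross}
For every $h\in\Omega$, we have $T_h^*\sW^+\perp\sW^-$.
\end{Lem}

\begin{proof}
By (S2), it is enough to show that $T_h^*Q_a\perp\check Q_a$ for every $a$.

Suppose that $h_t/\sqrt t\to-\infty$. Since $X_t/\sqrt t$ is tight under $Q_a$,
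the ratio $X_t/h_t$ tends to $0$ in $\check Q_a$-probability and to $1$ in
$T_h^*Q_a$-probability. So (S1) applies.

Otherwise there are $K>0$ and $t_n\to\infty$ with $h_{t_n}\ge-K\sqrt{t_n}$. The
tail event $\{X_{t_n}>(K+1)\sqrt{t_n}\text{ infinitely often}\}$ has
$Q_a$-probability at least $P(|B_1|>K+1)>0$, hence probability one. Thus
$T_h^*Q_a$ is carried by paths unbounded from above, whereas $\sup X\le a$
under $\check Q_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Claim (i) follows from Propositions \ref{prop: Wint} and \ref{prop: plus},
since $\sW=\sW^++\sW^-$. Let $h\notin\cH$. Lemmas \ref{lem: same} and
\ref{lem: cross} give $T_h^*\sW^+\perp\sW$. They also give
$T_{-h}^*\sW^+\perp\sW$, whose reflection is $T_h^*\sW^-\perp\sW$. This proves
Claim (ii).
\end{proof}

\section{Integration by parts formula}\label{sec: ibp}

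\subsection{Integrability against Feynman--Kac functionals}

The finiteness of $\sW[\cK(V;X)\cE(f;X)]$ was shown in \cite[Thm.4.2]{Y2} for
$f\in L^2(\d s)\cap L^1(\d s)$. It holds on all of $\cH$.

\begin{Prop}\label{prop: integrable}
Let $V$ be as in Theorem \ref{thm: FK}. There is a constant $C$, depending only
on $V$, such that for all $h\in\cH$, with $f=h'$,
\[
\sW\sbra{\cK(V;X)\,\e^{I(f;X)}}\le C\exp\rbra{m_1(|h|)+2\|f\|^2}.
\]
\end{Prop}

\begin{proof}
By reflection, it is enough to treat $\sW^+$. Put
$\Lambda=\exp(m_1(|h|)+2\|f\|^2)$ and let $a\ge1$. Since
$\kappa_a\le\kappa_1$, we obtain from \eqref{eq: mean}, \eqref{eq: FHY} and
Fatou's lemma that
\[
\sW\sbra{\e^{4I(f;X)};A_a}=aQ_a\sbra{\e^{4I(f;X)}}\le a\Lambda^4 .
\]
The strong Markov property of $W_0^{(V)}$ at the hitting time of $-a$ gives
\begin{align*}
\sW^+[\cK(V;X);A_a^c]
&\le\varphi_V(0)\,W^{(V)}_{-a}(X_t\to+\infty)\\
&=\varphi_V(0)\,
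\frac{\gamma_V(-a)-\gamma_V(-\infty)}{\gamma_V(\infty)-\gamma_V(-\infty)}
\le\frac Ca .
\end{align*}
We apply H\"older's inequality with exponents $4/3$ and $4$ on $A_1$ and on each
set $A_{2^{n+1}}\setminus A_{2^n}$, $n\ge0$. Since $\cK^{4/3}\le\cK$, we get
\[
\sW^+\sbra{\cK(V;X)\e^{I(f;X)}}
\le\Lambda\Big(\varphi_V(0)^{3/4}+\sum_{n\ge0}(C2^{-n})^{3/4}2^{(n+1)/4}\Big),
\]
and the series converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm: ibp}}

By homogeneity we may assume that $\|f\|=1$. We abbreviate $I(f;X)$ to $I(X)$.
The next lemma says that $\sW$ is Gaussian along the lines parallel to $h$.

\begin{Lem}\label{lem: lines}
If $G$ is a non-negative measurable functional, or if $G\in L^1(\sW)$, then
\[
\sW[G(X)]=\sW\sbra{\int_\bR G(X+\eps h)\,p_1(I(X)+\eps)\,\d\eps}.
\]
\end{Lem}

\begin{proof}
Let $G\ge0$. By \eqref{eq: shift}, and by \eqref{eq: main} for $\eps h$,
\begin{align*}
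\sW[G(X+\eps h)p_1(I(X)+\eps)]
&=\sW\sbra{G(X)p_1(I(X))\e^{\eps I(X)-\eps^2/2}}\\
&=\sW[G(X)p_1(I(X)-\eps)].
\end{align*}
Integrate over $\eps\in\bR$. The integrable case follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ibp}]
Put $G=\partial_hF-FI$ and $u_X(\eps)=F(X+\eps h)p_1(I(X)+\eps)$. For
$\sW$-a.e.\ $X$, the function $u_X$ is locally absolutely continuous. By
\eqref{eq: shift} and Fubini's theorem,
\[
u_X'(\eps)=G(X+\eps h)\,p_1(I(X)+\eps)\quad\text{for a.e.\ }(X,\eps).
\]
Lemma \ref{lem: lines}, applied to $|G|+|FI|$, shows that $u_X'(\eps)$ and
$(I(X)+\eps)u_X(\eps)$ are integrable over $\bR$ for a.e.\ $X$. The first fact
implies that $u_X$ has limits at $\pm\infty$, and the second that these limits
vanish. Hence $\int_\bR u_X'(\eps)\d\eps=0$. Lemma \ref{lem: lines} now gives
$\sW[G]=0$, which is \eqref{eq: ibp}.

Next let $F$ be as in \eqref{eq: class}, and put $V(\d x)=v(x)\d x$.
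Proposition \ref{prop: integrable}, for $h$ and $-h$, gives $FI\in L^1(\sW)$.
By Proposition \ref{prop: plus}, for a.e.\ $X$ and every integer $N\ge1$, the
paths $X\pm Nh$ have the same infinite limit as $X$. Thus
$|X_t+\eps h_t|\to\infty$ uniformly in $|\eps|\le N$, and we may differentiate
under the integral sign. So $F$ has the derivative
\[
\partial_hF(X)=\cK(V;X)\Big(\sum_{i=1}^nh_{t_i}\partial_i\Phi
-\Phi\int_0^\infty v'(X_t)h_t\,\d t\Big).
\]
Let $v$ be supported in $[-r,r]$, and put $\chi=1_{[-r,r]}$. Since $h\in\cH$,
the integrability of $\partial_hF$ will follow from
\begin{align}
\sW[\cK(V;X)\chi(X_t)]=O(t^{-3/2})\quad\text{as }t\to\infty .
\label{eq: 3/2}
\end{align}
Let $S_tg(x)=W_x[\cK_t(V;X)g(X_t)]$. This semigroup is symmetric and is
dominated by the Brownian one. By \eqref{eq: FK}, the left-hand side of
\eqref{eq: 3/2} is at most $CS_t\chi(0)$. We have
\[
S_{3t}\chi(0)\le S_t1(0)\,t^{-1/2}\int_\bR S_t\chi(x)\d x
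=S_t1(0)\,t^{-1/2}\int_{-r}^rS_t1(x)\d x .
\]
Since $S_{t+1}1(0)\ge\e^{-\sup v}\int p_1(x)S_t1(x)\d x$, the last integral is
at most $CS_{t+1}1(0)$. Finally $S_t1(0)=O(t^{-1/2})$ by Theorem \ref{thm: FK},
and \eqref{eq: 3/2} follows.
\end{proof}

\section{The planar case}\label{sec: plane}

\subsection{The measure and its Wiener integrals}

In this section paths take values in $\bR^2$, and $W_x$ is the planar Wiener
measure. Put $L(r)=\log(\e+r)$. Fix a smooth radial function $q$ with
$1_{\{|x|\le1\}}\le q(x)\le1_{\{|x|\le2\}}$, and set
\[
\cK_t(X)=\exp\rbra{-\frac12\int_0^tq(X_s)\d s},\qquad\cK(X)=\cK_\infty(X).
\]
Let $\varphi$ be the smooth radial solution of $\Delta\varphi=q\varphi$ with
$\varphi(0)=1$. It increases with $|x|$, and it equals $c_1\log|x|+c_2$ for
$|x|\ge2$, with $c_1>0$. Thus $\varphi(x)\asymp L(|x|)$, where $\asymp$ means
that the ratio lies between two positive constants. The vector field
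$b=\nabla\log\varphi$ is bounded, and $|b(x)|\le C/(|x|L(|x|))$.

Let $P_x$ be the law of the diffusion $\d X_t=\d B_t+b(X_t)\d t$ from $x$, where
$B$ is now a planar Brownian motion, and let $P=P_0$. On $\cF_t$, the density of
$P_x$ with respect to $W_x$ is $\varphi(X_t)\cK_t(X)/\varphi(x)$. We have
$\cK(X)>0$ $P$-a.s.; this is the case $h=0$ of Proposition
\ref{prop: planar test} below. Up to a constant factor, which plays no role
here, the measure of \cite[Section 2.1]{NRY2} is
\[
\sW^{(2)}(\d X)=\cK(X)^{-1}P(\d X).
\]
It is equivalent to $P$, and convergence locally in $\sW^{(2)}$-measure is the
same as convergence in $P$-probability.

We use the following known estimate. Let $\omega$ be a smooth positive $A_2$
weight, meaning that the product of the averages of $\omega$ and $1/\omega$ over
a disc is bounded over all discs. Then $\mu=\omega\,\d x$ is doubling and
satisfies the scale-invariant Poincar\'e inequality
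(Fabes--Kenig--Serapioni \cite{FKS}). By the theorem of Grigor'yan \cite{Gr} and
Saloff-Coste \cite{SC}, the heat kernel of
$(2\omega)^{-1}{\rm div}(\omega\nabla)$ with respect to $\mu$ is then bounded
above and below by expressions of the form
$C\mu(D(x,\sqrt t))^{-1}\e^{-c|x-y|^2/t}$, where $D(x,r)$ is the disc of center
$x$ and radius $r$.

Our diffusion corresponds to $\omega=\varphi^2$. The average of $\varphi^{\pm2}$
over $D(x,r)$ is at most $CL(|x|+r)^{\pm2}$. This is clear for the upper sign,
and also for the lower sign if $|x|\ge2r$ or $r\le1$. In the remaining case,
enlarge the disc to $D(0,3r)$ and split it at radius $\sqrt r$. So $\varphi^2$
is an $A_2$ weight and, by the Schwarz inequality,
$\mu(D(x,r))\asymp r^2L(|x|+r)^2$. The transition density $\pi_t(x,y)$ of $P_x$
with respect to Lebesgue measure therefore satisfies
\begin{align}
\frac{c\,L(|y|)^2\,\e^{-C|x-y|^2/t}}{t\,(L(|x|)+L(t))^2}
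\le\pi_t(x,y)\le
\frac{C\,L(|y|)^2\,\e^{-c|x-y|^2/t}}{t\,(L(|x|)+L(t))^2}.
\label{eq: heat}
\end{align}

\begin{Lem}\label{lem: planar Wint}
Let $h\in H^{(2)}$ and $f=h'$.

{\rm (i)} $\varphi(X_t-h_t)/\varphi(X_t)\to1$ in $P$-probability as
$t\to\infty$.

{\rm (ii)} $P[|\int_s^tf\cdot\d X|]\le C\|f1_{[s,t]}\|$, with $C$ independent of
$f$, $s$ and $t$. In particular, $I(f;X)=\lim_t\int_0^tf\cdot\d X$ exists in
$L^1(P)$, and it has a version satisfying \eqref{eq: shift} $P$-a.s.
\end{Lem}

\begin{proof}
For $t\ge1$, we have $L(\sqrt t|z|)\le2L(t)L(|z|)$. By \eqref{eq: heat}, the
densities of $X_t/\sqrt t$, $t\ge1$, are uniformly bounded. Since
$h_t=o(\sqrt t)$, it follows that $|X_t|\to\infty$ and $|X_t-h_t|/|X_t|\to1$ in
probability. This proves (i). Similarly, for $t\ge1$,
\[
P[|b(X_t)|]\le C\int_{\bR^2}\frac{L(\sqrt t|z|)}{\sqrt t\,|z|\,L(t)^2}\,
\e^{-c|z|^2}\d z\le\frac C{\sqrt t\,L(t)} .
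\]
As $b$ is bounded, $t\mapsto P[|b(X_t)|]$ belongs to $L^2(\d t)$. The bound in
(ii) now follows from the stochastic differential equation and the Schwarz
inequality. The version is constructed as in Proposition \ref{prop: Wint}.
\end{proof}

\subsection{The integral test}

The next result replaces Corollary \ref{cor: test}. It concerns a moving disc of
fixed radius; for the rate of escape of conditioned planar Brownian motion from
growing discs, see Collin--Comets \cite{CC}. We apply the usual first and second
moment method to a weighted occupation time.

\begin{Prop}\label{prop: planar test}
If $h\in\cH^{(2)}$, then $\cK(X-h)>0$ $P$-a.s. If
$h\in H^{(2)}\setminus\cH^{(2)}$, then $\cK(X-h)=0$ $P$-a.s.
\end{Prop}

\begin{proof}
Let $f=h'$; constants may depend on $\|f\|$. Put $\ell(t)=L(|h_t|)\ge1$ and
$w(t)=1/(tL(t)^2)$. For $1\le S<T\le\infty$, put
\[
N(S,T)=\int_S^T1_{\{|X_t-h_t|\le1\}}\frac{\d t}{\ell(t)},\qquad
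M(S,T)=\int_S^T\ell(t)w(t)\d t .
\]
Then $h\in\cH^{(2)}$ if and only if $M(1,\infty)<\infty$. Since
$|h_{t+s}-h_t|\le\|f\|\sqrt s$, estimate \eqref{eq: heat} gives
\begin{align}
\frac{P_x(|X_s-h_{t+s}|\le1)}{\ell(t+s)}\asymp
k(t,s):=\frac{\ell(t+s)}{s\,(\ell(t)+L(s))^2},
\label{eq: k}
\end{align}
uniformly in $t\ge0$, $s\ge1$ and $|x-h_t|\le2$. The case $t=0$, $x=0$ shows
that $P[N(S,T)]\asymp M(S,T)$.

\medskip
{\em The convergent case.}
Fix $t$, and put $\rho=\e+|h_t|$, so that $\log\rho=\ell(t)$. For
$1\le s\le\rho$, we have $L(s)\le2\ell(t)$. We also have
$\ell(t+s)\ge c\,\ell(t)$, because $|h_{t+s}|\ge|h_t|-\|f\|\sqrt\rho$ and
$\ell\ge1$. Hence
\[
\int_1^\infty k(t,s)\d s\ge\frac c{\ell(t)}\int_1^\rho\frac{\d s}s=c .
\]
Let $\tau=\inf\{t\ge S:|X_t-h_t|\le2\}$. By the strong Markov property and
\eqref{eq: k},
\[
c\,P(\tau<\infty)\le P[N(S,\infty)]\le C\,M(S,\infty),
\]
which tends to $0$ as $S\to\infty$. So, almost surely, $q(X_t-h_t)=0$ for all
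large $t$, and $\cK(X-h)>0$.

\medskip
{\em The divergent case.}
Let $T<\infty$, and write $N=N(1,T)$ and $M=M(1,T)$. In $N^2$, the pairs of
times at distance at most $1$ contribute at most $2N$. For the other pairs we
use the Markov property and \eqref{eq: k}. This gives
\[
P[N^2]\le CM+C\iint_{t\ge1,\ s\ge1,\ t+s\le T}\ell(t)w(t)k(t,s)\,\d s\,\d t .
\]
If $s\ge t$, then $k(t,s)\le\ell(t+s)w(s)\le C\ell(t+s)w(t+s)$, so this region
contributes at most $CM^2$. If $s\le t$, we use $w(t)\le Cw(t+s)$ and
$\ell(t)\ell(t+s)\le\ell(t)^2+\ell(t+s)^2$, together with
$\ell(t)+L(s)\asymp\ell(t+s)+L(s)$, which follows from \eqref{eq: growth}. The
integrand is then at most $C(j(t,s)+j(t+s,s))$, where
\[
j(t,s)=\frac{w(t)\,\ell(t)^2}{s\,(\ell(t)+\log s)^2}.
\]
Since $\int_1^\infty j(t,s)\d s=\ell(t)w(t)$, this region contributes at most
$CM$; for the second term, take $t+s$ and $s$ as the variables.

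Thus $P[N^2]\le C(M+M^2)$ and $P[N]\ge cM$. As $M\to\infty$ when $T\to\infty$,
the Paley--Zygmund inequality gives $P(N(1,\infty)=\infty)>0$. Since $\ell\ge1$,
we obtain $u(0,0)>0$, where
\[
u(t,x)=P_x\rbra{\int_0^\infty1_{\{|X_s-h_{t+s}|\le1\}}\d s=\infty}.
\]

It remains to show that $u(0,0)=1$. For $T>t$, we have
$u(t,x)=\int\pi_{T-t}(x,y)u(T,y)\d y$. Fix $(t,x)$ and $(t',x')$. By
\eqref{eq: heat}, for all large $T$, both $\pi_{T-t}(x,y)$ and
$\pi_{T-t'}(x',y)$ are at least $c_0/T$ on the annulus
$\sqrt T\le|y|\le2\sqrt T$, where $c_0>0$ does not depend on the two points.
Hence
\[
|u(t,x)-u(t',x')|\le(1-3\pi c_0)(\sup u-\inf u),
\]
and so $u$ is constant. Now $u(t,X_t)$ is the conditional probability, given
$\cF_t$, of the event defining $u(0,0)$. By L\'evy's zero-one law, the constant
is $0$ or $1$, and therefore it is $1$. Since $q=1$ on the unit disc,
$\cK(X-h)=0$ a.s.
\end{proof}

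\subsection{Proof of Theorem \ref{thm: plane}}

\begin{proof}[Proof of Theorem \ref{thm: plane}]
Suppose first that $h\notin H^{(2)}$; we may assume that $h_0=0$. As in Lemma
\ref{lem: same}, choose step functions $g_n$ with $\|g_n\|\to0$ and
$\int g_n\cdot\d h=1$. By Lemma \ref{lem: planar Wint} (ii),
$\int g_n\cdot\d X\to0$ in $P$-probability. Then (S1) gives $T_h^*P\perp P$,
that is, $T_h^*\sW^{(2)}\perp\sW^{(2)}$.

Now let $h\in H^{(2)}$ and $f=h'$. By the classical Cameron--Martin formula, the
density of $T_h^*P$ with respect to $P$ on $\cF_t$ is
\[
Z_t=\frac{\varphi(X_t-h_t)}{\varphi(X_t)}\,
\frac{\cK_t(X-h)}{\cK_t(X)}\,\cE_t(f;X).
\]
By Lemma \ref{lem: planar Wint}, $Z_t$ converges in $P$-probability to
\[
Z=\frac{\cK(X-h)}{\cK(X)}\,\cE(f;X).
\]

If $h\notin\cH^{(2)}$, then $Z=0$ by Proposition \ref{prop: planar test}. Hence
$P(Z_t\le1)\to1$, while $T_h^*P(Z_t\le1)=P[Z_t;Z_t\le1]\to0$. The measures are
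singular by (S1).

If $h\in\cH^{(2)}$, then Fatou's lemma and the monotone class theorem give
$P[G(X+h)]\ge P[G(X)Z]$ for all measurable $G\ge0$, as in Proposition
\ref{prop: plus}. Take $G(X)=F(X)/\cK(X-h)$ where $\cK(X-h)>0$, and $G(X)=0$
elsewhere. By Proposition \ref{prop: planar test}, we obtain
\[
\sW^{(2)}[F(X+h)]\ge\sW^{(2)}[F(X)\cE(f;X)].
\]
The same inequality holds for $-h$. The computation \eqref{eq: le}, with
$\sW^{(2)}$ in place of $\sW^+$, then turns it into an equality.
\end{proof}

\end{document}
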